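\documentclass[aps,prc,twocolumn,nofootinbib,10pt,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Exact intrinsic three-baryon interaction in a constituent quark model\\
with broken flavor symmetry and three-quark forces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive an exact formula for the intrinsic three-baryon interaction, which Park and Lee defined by removing the dibaryon and baryon parts from the energy of a tribaryon. For any color singlet nine-quark state, any quark masses and any color invariant forces among up to three quarks, it equals $\mathcal{E}_{\bm 1}/10+\mathcal{E}_{\bm 8}/4+\mathcal{E}_{\bm{10}}$, where $\mathcal{E}_R$ is the energy of the three-quark force in the color channel $R$. The cancellation of two-quark forces, previously found in the flavor SU(3) limit, therefore needs neither flavor symmetry nor a symmetric spatial wave function. The formula extends to any number of baryons and to forces among any number of quarks. For compact states we evaluate the most general spin and flavor invariant three-quark force, and find that a recently proposed color-spin force gives a nonzero three-nucleon interaction. We also obtain in closed form the hyperon-nucleon-nucleon force that flavor breaking induces when only octet baryons are kept. For the two-quark color-spin interaction it is at most about 1~MeV in every compact $\Lambda NN$ channel.
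\end{abstract}

\maketitle

\section{Introduction}

When baryons overlap, their interaction reflects their quark structure. For two baryons, quark antisymmetry and the color-spin force explain the short range core \cite{Oka}, and they reproduce the channel dependence seen in lattice QCD \cite{PLIH}. The corresponding question for three baryons matters for neutron stars, where a repulsive force involving hyperons is one way to support two solar masses \cite{Demorest}. Quark cluster calculations have treated the nonlocal three-nucleon exchange kernels \cite{SuzukiHecht}, Pauli blocking among three octet baryons \cite{Nakamoto}, and the three-baryon potential of the determinant interaction \cite{Ohnishi}.

Compact nine-quark states are strongly repulsive in almost all channels \cite{PPL}, but their energy includes the repulsion between pairs of baryons. Park and Lee \cite{PL} subtracted this part with the help of tribaryon and dibaryon transformation coefficients \cite{Harvey}. They assumed flavor SU(3) symmetry and a common $s$-wave orbital. Going through the multiplets, they found that the remainder $V_3$ is zero for the color-spin and flavor-spin interactions. The same held for the spin independent $f$-type and $d$-type three-quark forces.

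Two questions were left open. The first concerns flavor breaking and pair dependent spatial wave functions, which were expected to spoil the cancellation \cite{PL,Park23}. The color-spin matrices of tribaryons and larger states with broken SU(3) have since been computed \cite{PL20,Park23}. The second concerns more general three-quark forces. Spin dependent ones have been introduced to fit mesons and baryons with one parameter set, and have been evaluated for systems as large as dibaryons \cite{Noh,Baek}. To our knowledge, the subtraction of Ref.~\cite{PL} has not been carried out in either case.

In this work, we carry it out for an arbitrary Hamiltonian and an arbitrary color singlet state. The main result is Eq.~(\ref{main}), whose three-baryon case is Eq.~(\ref{three}). It shows that two-quark forces cancel exactly, while a fixed fraction of the three-quark energy survives in each color channel. Two of the ideas we use are old. Color exchange can be traded for exchange of the other quark variables, as in multiquark mass formulas \cite{Aerts}, and quark operators can be represented on colorless triplets, as in baryon mappings \cite{Pittel}.

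The plan of the paper is the following. Section~\ref{sec2} establishes two properties of color singlet states, from which Sec.~\ref{sec3} derives the intrinsic force. Section~\ref{sec4} evaluates it for three-quark forces in compact states. Section~\ref{sec5} treats flavor breaking in a space of octet baryons only. We conclude in Sec.~\ref{sec6}, and derive the matrix elements needed for Sec.~\ref{sec5} in the appendix.

\section{Color singlet states of $n$ baryons}
\label{sec2}

The state space of one quark is $\mathbb{C}^3\otimes W$. The first factor is color, and $W$ contains position, spin and flavor. It may be the full Hilbert space or a truncation to chosen orbitals. We take
\begin{equation}
H=\sum_{k\ge1}\ \sum_{|I|=k} v^{(k)}_I ,
\label{H}
\end{equation}
where $I$ runs over the sets of $k$ quarks. Each $v^{(k)}$ is Hermitian, symmetric in its quarks, invariant under global color rotations, and the same in every hadron. The term $k=1$ contains the masses and kinetic energies. The dependence on flavor, spin, position and momentum is arbitrary, provided the expectation values below exist.

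We label a color representation of $k$ quarks by its Young diagram $R$, which has $k$ boxes and at most three rows. Let $[R]$ be the corresponding representation of the permutation group $S_k$, and $\tilde R$ the transposed diagram. We use the standard decompositions \cite{FH}
\begin{align}
(\mathbb{C}^3)^{\otimes k}&=\bigoplus_R R\otimes[R], \label{SW}\\
\Lambda^k(\mathbb{C}^3\otimes W)&=\bigoplus_R R\otimes W_{\tilde R}, \label{skew}
\end{align}
where $W_{\tilde R}$ is the irreducible representation of $U(W)$ with diagram $\tilde R$. For $W=\mathbb{C}^m$, its dimension $d_R(m)$ is the number of semistandard tableaux of shape $\tilde R$ with entries from $1,\dots,m$.

By Schur's lemma, $v^{(k)}$ acts on each term of Eq.~(\ref{skew}) as $1\otimes w^R$. We extend $w^R$ to $W^{\otimes k}=\bigoplus_\mu W_\mu\otimes[\mu]$ by letting it act as $w^R\otimes 1$ for $\mu=\tilde R$ and as zero otherwise. Let $\Pi_I^R$ project the color of the quarks in $I$ onto $R$. On antisymmetric states $\Psi$ we then have
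\begin{equation}
v_I^{(k)}\Psi=\sum_R w_I^R\Psi,\qquad w_I^R\Psi=\Pi_I^Rw_I^R\Psi .
\label{colorless}
\end{equation}
The operator $w_I^R$ does not act on color, and it commutes with permutations within $I$.

Now let $\Psi$ be a normalized, antisymmetric color singlet state of $N=3n$ quarks. By Eq.~(\ref{SW}), the color singlet tensors form the irreducible representation $\mathcal{C}_n=[n,n,n]$ of $S_N$. Its dimension is $\mathcal{D}_n=1,5,42$ for $n=1,2,3$. Because $\Psi$ is antisymmetric, a permutation of colors acts on it, up to a sign, as the inverse permutation of the $W$ variables. The color density matrix therefore commutes with $S_N$, and
\begin{equation}
\mathrm{Tr}_W|\Psi\rangle\langle\Psi|=1/\mathcal{D}_n \quad\text{on }\mathcal{C}_n .
\label{rho}
\end{equation}

For the same reason, the operator $Y_I=\mathrm{Tr}_W\big(w_I^R|\Psi\rangle\langle\Psi|\big)$ on $\mathcal{C}_n$ commutes with the subgroup $S_k\times S_{N-k}$ that preserves $I$. By Eq.~(\ref{colorless}), it is supported on the range of $\Pi_I^R$. In that range the other $N-k$ quarks must carry the color conjugate to $R$. This fixes the row differences of their diagram $R'$, and the number of boxes then fixes $R'$ itself. Since $R\otimes R'$ contains one singlet, the range is either zero or the single irreducible representation $[R]\otimes[R']$. Schur's lemma gives $Y_I=c_R\Pi_I^R/\mathcal{D}_n$, and permutation symmetry makes $c_R$ independent of $I$. Together with Eq.~(\ref{rho}), this proves the first property:
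\begin{equation}
\langle\Psi|X\,w_I^R|\Psi\rangle=c_R\,\langle\Psi|X\,\Pi_I^R|\Psi\rangle
\label{key}
\end{equation}
for every operator $X$ on $\mathcal{C}_n$, with $c_R$ independent of $X$ and $I$. Once the color of a set of quarks is known, further color projections do not change its mean interaction energy.

The second property counts the sets of a given color. For $3m$ quarks, $\sum_I\Pi_I^R$ commutes with $S_{3m}$, so it is a number $\nu_R(m)$ on $\mathcal{C}_m$. We may evaluate it in the filled shell $\Lambda^{3m}(\mathbb{C}^3\otimes\mathbb{C}^m)$, which is a color singlet. In a filled shell, the expectation value of a $k$-body operator is its trace over the antisymmetric $k$-body states. Equation~(\ref{skew}) then gives
\begin{equation}
\nu_R(m)=(\dim R)\,d_R(m).
\label{nu}
\end{equation}
The values of $d_R(m)$ for $k\le3$ are listed in Table~\ref{tab1}.

\begin{table}[tb]
\begin{tabular}{c|c|c|c|c}
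\hline\hline
$k$ & $R$ & $d_R(m)$ & $d_R(3)$ & $\tau_R(3)$\\
\hline
1 & $\bm 3$ & $m$ & 3 & 0\\
2 & $\bar{\bm 3}$ & $m(m+1)/2$ & 6 & 0\\
2 & $\bm 6$ & $m(m-1)/2$ & 3 & 0\\
3 & $\bm 1$ & $m(m+1)(m+2)/6$ & 10 & 1\\
3 & $\bm 8$ & $m(m^2-1)/3$ & 8 & 2\\
3 & $\bm{10}$ & $m(m-1)(m-2)/6$ & 1 & 1\\
\hline\hline
\end{tabular}
\caption{Numbers of tableaux for the color channels of up to three quarks. The last column is defined in Sec.~\ref{sec3}.}
\label{tab1}
\end{table}

\section{Intrinsic three-body force}
\label{sec3}

The intrinsic interaction of Ref.~\cite{PL} is
\begin{align}
V_3={}&M_{\rm T}-\sum_{i=1}^3M_{{\rm D}_i}+\sum_{i=1}^3M_{{\rm B}_i}\nonumber\\
&+\sum_{i=1}^3K_{{\rm rel},{\rm D}_i}-K_{\rm rel,T}.
\label{def}
\end{align}
Here T, D and B stand for tribaryon, dibaryon and baryon, and $K_{\rm rel}$ is the kinetic energy of the relative motion of the baryons. The dibaryon and baryon terms are averaged with the transformation coefficients. These are the probabilities of finding each state inside the tribaryon, normalized after the hidden color components are removed.

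Each $K_{\rm rel}$ is the sum of the center of mass kinetic energies of the baryons, minus that of the cluster they form. The second line of Eq.~(\ref{def}) thus turns every mass into a total energy, and
\begin{equation}
V_3=E_3-3E_2+3E_1 ,
\label{def2}
\end{equation}
where $E_m$ is the mean energy of an $m$-baryon subcluster.

To write $E_m$ for any $n$, let $\chi_l$ be the normalized product of $l$ three-quark color singlets. Let $X_m$ project the color of the last $3(n-m)$ quarks onto $\chi_{n-m}$. In $X_m\Psi$, the first $3m$ quarks are antisymmetric and form a color singlet. Averaging their energy over a complete set of states of their Hamiltonian $H^{1\cdots m}$ gives
\begin{equation}
E_m=\frac{\langle\Psi|X_mH^{1\cdots m}|\Psi\rangle}{\langle\Psi|X_m|\Psi\rangle}.
\label{Em}
\end{equation}
For the states of Ref.~\cite{PL}, this is the average over all channels used there. In general the subclusters keep the spatial wave functions that they have inside $\Psi$, which extends the equal size prescription of that work. The intrinsic $m$-baryon interaction is
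\begin{equation}
V_m=\sum_{l=1}^m(-1)^{m-l}\binom{m}{l}E_l,\qquad m\le n.
\label{Vm}
\end{equation}

We now apply Eq.~(\ref{key}) with $X=X_m$ and sum over the sets $I$ within the first $3m$ quarks. On $X_m\Psi$, the sum of the $\Pi_I^R$ is the number $\nu_R(m)$. Hence $E_m=\sum_Rc_R\nu_R(m)$, where $R$ runs over the diagrams of all sizes $k$. Let
\begin{equation}
\mathcal{E}_R=\sum_{|I|=k}\langle\Psi|\Pi_I^Rv_I^{(k)}|\Psi\rangle=c_R\nu_R(n)
\end{equation}
be the energy of the whole system in the color channel $R$. Equation~(\ref{nu}) gives
\begin{equation}
E_m=\sum_R\frac{d_R(m)}{d_R(n)}\,\mathcal{E}_R .
\label{Emresult}
\end{equation}
Channels with $d_R(n)=0$ are absent from $\Psi$ and are omitted.

Finally, let $\tau_R(m)$ count the semistandard tableaux of shape $\tilde R$ whose set of entries is exactly $\{1,\dots,m\}$. Sorting tableaux by their set of entries gives $d_R(m)=\sum_l\binom{m}{l}\tau_R(l)$. The alternating sum in Eq.~(\ref{Vm}) inverts this relation. We have therefore proved that, for every Hamiltonian~(\ref{H}) and every antisymmetric color singlet state of $3n$ quarks,
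\begin{equation}
\boxed{\;V_m=\sum_R\frac{\tau_R(m)}{d_R(n)}\,\mathcal{E}_R\;}
\label{main}
\end{equation}
The proof is unchanged for $N_c$ colors and $N_cn$ quarks. For a tribaryon with forces among at most three quarks, Table~\ref{tab1} gives
\begin{equation}
\boxed{\;V_3=\frac{1}{10}\,\mathcal{E}_{\bm 1}+\frac14\,\mathcal{E}_{\bm 8}+\mathcal{E}_{\bm{10}}\;}
\label{three}
\end{equation}
in which only the three-quark force appears.

A tableau with $k$ boxes has at most $k$ different entries, so $k$-quark forces contribute only to $V_m$ with $m\le k$. In particular, \emph{a Hamiltonian with one-quark and two-quark terms has $V_m=0$ for all $m\ge3$}. This covers unequal masses, any number of flavors, tensor and spin-orbit forces, and arbitrarily correlated spatial wave functions.

Equation~(\ref{three}) also fixes the sign of the effect of a repulsive three-quark force. If $v^{(3)}\ge0$, each of its three channel energies is nonnegative. With $\mathcal{E}$ their sum,
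\begin{equation}
\mathcal{E}/10\le V_3\le\mathcal{E}.
\label{bound}
\end{equation}
The limits are attained by forces that act only in the color singlet or only in the color decuplet. The $d$-type force is not of one sign. It equals $\frac{80}{9},-\frac{10}{9},\frac89$ on the $10$, $64$ and $10$ triples of color $\bm1,\bm8,\bm{10}$, so that $V_3=(80-160+80)/9=0$, as found in Ref.~\cite{PL}.

The cancellation of two-quark forces also holds in each three-baryon channel. Define the three-baryon wave function
\begin{equation}
\Phi=J\Psi=\sqrt{\mathcal{D}_3}\,\langle\chi_3|\Psi\rangle\in W^{\otimes 9},
\end{equation}
and define $J$ likewise for one and two baryons. By Eq.~(\ref{rho}), $J$ preserves norms. For a set $A$ of baryons, let $H^A$ be the sum of the $w_I^R$ over all $R$ and all $I$ inside $A$. Since these operators do not act on color, $JH=H^{123}J$. In the same way $H^{ab}$ and $H^a$ represent the dibaryon and baryon Hamiltonians. Consider
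\begin{equation}
\hat V_3=H^{123}-\sum_{a<b}H^{ab}+\sum_aH^a .
\end{equation}
A set $I$ inside one baryon enters with weight $1-2+1$, and a set meeting two baryons with weight $1-1$. Thus $\hat V_3=0$ as an operator for two-quark forces. Reference~\cite{PL} observed that the numbers of pairs balance. Equation~(\ref{colorless}) turns that count into a term by term cancellation, because $w_I^R$, unlike $v_I^{(k)}$, commutes with the color projections.

If $Q$ projects onto a three-baryon channel present in $\Phi$, the interaction in that channel is
\begin{equation}
V_3^Q=\frac{\mathrm{Re}\,\langle\Phi|Q\hat V_3|\Phi\rangle}{\langle\Phi|Q|\Phi\rangle},
\label{channel}
\end{equation}
and it vanishes for two-quark forces. For $Q=1$ it equals $V_3$, by Eq.~(\ref{key}) with $X=|\chi_3\rangle\langle\chi_3|$. It also contains the channel formula of Ref.~\cite{PL}. In the setting of that work, $H^{ab}\Phi=\sum_{\rm D}M_{\rm D}\mathcal{P}_{\rm D}\Phi$, where $\mathcal{P}_{\rm D}$ projects the pair onto the flavor and spin of D. For $Q$ selecting three octet baryons, the weight of $M_{\rm D}$ is $\langle Q\mathcal{P}_{\rm D}\rangle/\langle Q\rangle$, which is $T_3T_2/P$ in the notation used there.

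\section{Three-quark forces in the flavor SU(3) limit}
\label{sec4}

In this section all quarks occupy one $s$-wave orbital, and $H$ is invariant under flavor SU(3) and spin rotations. Each multiplet $(F,S)$ then occurs at most once for $n=1,2,3$ \cite{PL}. Three antisymmetrized quarks have the eight channels in Table~\ref{tab2}, so the most general three-quark force is given by eight eigenvalues $e_i$. Its energy is $\sum_ie_iN_i$, where $N_i$ is the mean number of triples in channel $i$.

\begin{table}[tb]
\begin{tabular}{c|cc|cccc|cc}
\hline\hline
$i$ & 1&2&3&4&5&6&7&8\\
\hline
color & 1&1&8&8&8&8&10&10\\
flavor & 8&10&1&8&8&10&8&1\\
spin & $\frac12$&$\frac32$&$\frac12$&$\frac12$&$\frac32$&$\frac12$&$\frac12$&$\frac32$\\
\hline
$h$ & 8&$-8$&14&2&$-2$&$-10$&$-4$&4\\
$3L$ & $-128$&128&292&$-188$&$-28$&196&$-32$&32\\
\hline\hline
\end{tabular}
\caption{Channels of three $s$-wave quarks, with the eigenvalues of the operators $h$ and $3L$ of Eq.~(\ref{L}).}
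\label{tab2}
\end{table}

Let $P^c$, $P^f$ and $P^s$ exchange color, flavor and spin. We express the $N_i$ through
\begin{align}
u&=\sum_{i<j}P^s_{ij}=S(S+1)+\tfrac14N(N-4),\nonumber\\
t&=\sum_{i<j}P^f_{ij}=C_F+\tfrac16N(N-9),\nonumber\\
z&=\tfrac16(f_1+2)(f_2+1)f_3 .
\label{utz}
\end{align}
Here $[f_1,f_2,f_3]$ is the flavor diagram, and $C_F$ is its quadratic Casimir, equal to 3 for the octet. The quantity $z$ is the number of flavor singlet triples. Indeed, the operator counting them is one sixth of the Capelli determinant of $\mathfrak{gl}(3)$, whose eigenvalue is $(f_1+2)(f_2+1)f_3$ \cite{Howe}.

Equation~(\ref{nu}) supplies three relations,
\begin{gather}
N_1+N_2=\nu_{\bm1}(n),\qquad N_7+N_8=\nu_{\bm{10}}(n),\nonumber\\
N_3+N_4+N_5+N_6=\nu_{\bm8}(n).
\label{r1}
\end{gather}
The sum of the three transpositions of a triple is $3$, $0$ or $-3$ for symmetric, mixed or antisymmetric states, and each pair belongs to $N-2$ triples. With the meaning of $z$, this gives
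\begin{gather}
N_2+N_5+N_8=(n-\tfrac23)u,\qquad N_3+N_8=z,\nonumber\\
N_2+N_6=z+(n-\tfrac23)t.
\label{r2}
\end{gather}

The last two relations follow from Eq.~(\ref{key}). On antisymmetric states, the projectors of a pair onto color $\bar{\bm3}$ and $\bm6$ are $(1\pm P^sP^f)/2$. The mean of $P^s$ for such pairs is therefore $(u+t)/(2\nu_{\bar{\bm3}})$ and $(u-t)/(2\nu_{\bm6})$. Every pair in a singlet triple has color $\bar{\bm3}$, and every pair in a decuplet triple has color $\bm6$. By Eq.~(\ref{key}) with $X=\Pi_{123}^{\bm1}$ or $\Pi_{123}^{\bm{10}}$, the same means hold inside these triples. The mean of $P^s$ in a triple is its probability of having spin $\frac32$. Multiplying by $\nu_{\bm1}$ and $\nu_{\bm{10}}$, we get
\begin{equation}
N_2=\frac{(n+2)(u+t)}{18},\quad N_8=\frac{5(n-2)(u-t)}{18}.
\label{r3}
\end{equation}
The second formula also holds for $n=1$, where $u=t$.

Solving Eqs.~(\ref{r1})--(\ref{r3}) gives the mass formula
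\begin{align}
\sum_ie_iN_i={}&e_1\nu_{\bm1}+e_4\nu_{\bm8}+e_7\nu_{\bm{10}}+\xi N_2+\eta N_8+\alpha_Zz\nonumber\\
&+(n-\tfrac23)\big[(e_5-e_4)u+(e_6-e_4)t\big],
\label{mass}
\end{align}
where we define
\begin{align}
\xi&=e_2-e_1+2e_4-e_5-e_6,\nonumber\\
\eta&=e_8-e_7+2e_4-e_3-e_5,\nonumber\\
\alpha_0&=e_1+16e_4+10e_7,\qquad \alpha_Z=e_3+e_6-2e_4,\nonumber\\
\alpha_S&=(\xi+5\eta)/18+e_5-e_4,\nonumber\\
\alpha_F&=(\xi-5\eta)/18+e_6-e_4 .
\label{alpha}
\end{align}

We insert Eq.~(\ref{mass}) into Eq.~(\ref{channel}). The first three terms give $\alpha_0$. Terms proportional to $u$ or $t$ with constant coefficients are two-quark operators and cancel. Since $\sum u^{ab}=u^{123}+\sum u^a$, the term $nu$ leaves
\begin{equation}
3u^{123}-2\sum_{a<b}u^{ab}+\sum_au^a=u^{123}-\sum_au^a ,
\end{equation}
and likewise for $nt$. A single baryon has $z=0$, with $u=t=0$ in the octet and $u=t=3$ in the decuplet. In a channel with $n_\Delta$ decuplet baryons we thus find
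\begin{equation}
V_3^Q=\alpha_0+\alpha_S(u-3n_\Delta)+\alpha_F(t-3n_\Delta)+\alpha_Z\zeta .
\label{four}
\end{equation}
Here $u=S(S+1)+\frac{45}{4}$ and $t=C_F$ refer to the tribaryon, and $\zeta=z_{\rm T}-3\langle z_{\rm D}\rangle_Q$. The dibaryons with $z_{\rm D}\ne0$ have flavor 1, 8 or 10, with $z_{\rm D}=4$, $\frac52$ or $2$.

The average over all channels needs no transformation coefficients. By Eq.~(\ref{Emresult}) the mean of $n_\Delta$ is $3N_2/10$, and by Eq.~(\ref{three}) that of $\zeta$ is $N_3/4+N_8$. Hence $V_3$ is given in all fifteen tribaryon multiplets by Eq.~(\ref{four}) with
\begin{equation}
n_\Delta\to\frac{u+t}{12},\qquad \zeta\to\frac{z_{\rm T}}{4}+\frac{5(u-t)}{24}.
\label{avg}
\end{equation}
As a check, the first value agrees with every row of Table~III of Ref.~\cite{PL}. For $(8,\frac12)$, for example, that table gives $\frac5{12}+2\cdot\frac7{36}+3\cdot\frac4{27}=\frac{15}{12}$.

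For three octet baryons $n_\Delta=0$. Table~\ref{tab3} lists $\zeta$, computed with the weights $T_3T_2/P$ from Tables~I--III of Ref.~\cite{PL}. The two flavor octet rows determine $\alpha_S$, and the rows $10$ and $\overline{10}$ determine $\alpha_Z$. Any two rows with different $t$ then determine $\alpha_F$ and $\alpha_0$. Therefore \emph{the intrinsic force vanishes in all channels if and only if $\alpha_0=\alpha_S=\alpha_F=\alpha_Z=0$}.

\begin{table}[tb]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|ccc|c|c}
\hline\hline
$(F,S)$ & $u$ & $t$ & $z_{\rm T}$ & $(1,0)$ & $(8,1)$ & $(10,1)$ & $\zeta$ & $V_3^Q[L]$\\
\hline
$(1,\frac32)$ & 15&0&10&0&1&0&$\frac52$&$-512$\\
$(8,\frac12)$ & 12&3&8&$\frac{27}{104}$&$\frac4{13}$&$\frac5{52}$&2&$-112$\\
$(8,\frac32)$ & 15&3&8&0&$\frac23$&$\frac16$&2&$-128$\\
$(10,\frac32)$ & 15&6&7&0&$\frac13$&$\frac23$&$\frac12$&$-32$\\
$(\overline{10},\frac32)$ & 15&6&5&0&$\frac13$&0&$\frac52$&544\\
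$(27,\frac12)$ & 12&8&$\frac{14}3$&0&$\frac49$&$\frac1{36}$&$\frac76$&528\\
$(27,\frac32)$ & 15&8&$\frac{14}3$&0&$\frac19$&$\frac49$&$\frac76$&512\\
$(35,\frac12)$ & 12&12&4&0&0&$\frac12$&1&1184\\
$(\overline{35},\frac12)$ & 12&12&0&0&0&0&0&896\\
\hline\hline
\end{tabular}
\caption{The nine multiplets with a three-octet component. The three middle columns are the weights of the dibaryons with $z_{\rm D}\neq0$. The last column is the intrinsic interaction generated by $L$. The $NNN$ state belongs to the last row.}
\label{tab3}
\end{table}

A first example is the projector onto flavor singlet triples, which is the flavor structure of the determinant interaction. It has $e_3=e_8=1$ and all other $e_i=0$, so $V_3^Q=\zeta$. This is zero for $NNN$ and nonnegative throughout Table~\ref{tab3}, in line with the signs found in Ref.~\cite{Ohnishi}.

A second example is the force $AL^{C\text{-}C}+BL^{S\text{-}S}+CL^{C\text{-}S}$ of Ref.~\cite{Noh}. Put $\ell_{ij}=\lambda_i^c\lambda_j^c$ and $h_{ij}=\ell_{ij}\,\sigma_i\cdot\sigma_j$. The three operators are symmetrized sums of
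\begin{equation}
\frac{\{\ell_{ij},\ell_{ik}\}}{m_i},\qquad
\frac{\{h_{ij},h_{ik}\}}{m_i^3m_jm_k},\qquad
\frac{\{h_{ij},\ell_{ik}\}}{m_i^2m_j},
\end{equation}
respectively. In the first and third, quark $k$ enters only through $\lambda_k^c$. On color singlets $\sum_{k\ne i,j}\lambda_k^c=-\lambda_i^c-\lambda_j^c$, so both reduce to two-quark forces that do not depend on $N$. They give no intrinsic interaction, for any quark masses.

For equal masses $m_q$, the remaining operator is $L/m_q^5$, with $L=h^2-\sum h_{ij}^2$. Here $h$, $\ell$ and $\sigma$ denote the sums of $h_{ij}$, $\ell_{ij}$ and $\sigma_i\cdot\sigma_j$ over the three pairs. From $h_{ij}^2=(\frac{32}9-\frac43\ell_{ij})(3-2\sigma_i\cdot\sigma_j)$ we obtain
\begin{equation}
L=h^2-\tfrac83h+4\ell+\tfrac{64}9\sigma-32 .
\label{L}
\end{equation}
A triple with spin $s$ and color and flavor Casimirs $C_c$ and $C_f$ has $\ell=2C_c-8$, $\sigma=2s(s+1)-\frac92$ and $h=21-\frac43s(s+1)-4C_f-2C_c$. This gives the eigenvalues in Table~\ref{tab2}, and then
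\begin{equation}
(\alpha_0,\alpha_S,\alpha_F,\alpha_Z)=(-1152,\,-\tfrac{16}3,\,176,\,288).
\end{equation}
The resulting interactions are in the last column of Table~\ref{tab3}. None is zero. For three nucleons,
\begin{equation}
V_3^{NNN}=896\,\frac{B}{m_q^5}=-21\,\delta M_N ,
\label{NNN}
\end{equation}
where $\delta M_N=-128B/(3m_q^5)$ is the shift of the nucleon mass caused by the same term.

The first arXiv version of Ref.~\cite{Noh} has $B\simeq-2.85\times10^{11}$~MeV$^6$ and $m_q=315$~MeV. These values give $\delta M_N\simeq3.9$~MeV and $V_3^{NNN}\simeq-82$~MeV. The numbers only indicate the scale, since the couplings are refitted when a finite range is introduced \cite{Baek}.

\section{Flavor breaking in the space of octet baryons}
\label{sec5}

Flavor breaking mixes multiplets with different octet baryon content. The cancellation in Eq.~(\ref{channel}) then involves transitions between octet and decuplet baryons, such as $\Sigma\leftrightarrow\Sigma^*$. A Hermitian Hamiltonian written for octet baryons alone can therefore contain a three-body term, even with two-quark forces. We now calculate this term for strangeness $-1$.

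Let the light quarks share one $s$-wave orbital, and let the strange quark occupy an $s$-wave orbital that may be different. Then $W$ is six dimensional and the multiplets $(F,S)$ remain a basis. Let $H$ have arbitrary one-quark and two-quark terms that conserve spin, isospin and strangeness. From here on $I$ denotes isospin.

Let $Q$ project every baryon onto the octet. Since each multiplet occurs once, $QJ$ acts on it as $\sqrt p\,U$. Here $p$ is its octet probability and $U$ is an isometry, which we set to zero when $p=0$. The range of $U$ is the space of Pauli allowed octet states. The Hamiltonian on it is
\begin{equation}
\bar H=UHU^\dagger .
\end{equation}
This is the usual orthonormalized form $\mathcal N^{-1/2}\mathcal H\mathcal N^{-1/2}$ of a cluster model, with norm kernel $\mathcal N=QJJ^\dagger Q$ and energy kernel $\mathcal H=QJHJ^\dagger Q$. Its three-body part is
\begin{equation}
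\bar V_3=\bar H^{123}-\sum_{a<b}\bar H^{ab}+\sum_a\bar H^a ,
\label{Vbar}
\end{equation}
taken between allowed states. In the SU(3) limit it coincides with $V_3^Q$.

The interaction of a light pair is a combination of $1$, $P^c$, $P^f$ and $P^s$, and so is that of a light-strange pair. The sums of these operators over all pairs are $\binom N2$, $N(N-9)/6$, $t$ and $u$. For $N_s\le1$ strange quarks, the sums over light-strange pairs are
\begin{gather}
\sum 1=N_s(N-1),\qquad \sum P^c=\tfrac13N_s(N-9),\nonumber\\
\sum P^s=\tfrac12N_s(N-4)+2\,\bm S\cdot\bm S_s ,
\end{gather}
where $\bm S_s$ is the spin of the strange quark. The corresponding sum of $P^f$ is a difference of quadratic Casimirs of flavor U(3) and U(2). It follows that
\begin{equation}
H=H'+\kappa\,O,\qquad O=\bm S\cdot\bm S_s ,
\end{equation}
where $H'$ is a polynomial of degree at most two in the generators of flavor U(3) and spin, the same for all $n$. The constant $\kappa$ is twice the coefficient of $P^s$ for a light-strange pair minus twice that for a light pair.

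The generators commute with $U$ and are sums of one-baryon operators. Hence $H'$ drops out of Eq.~(\ref{Vbar}), and the whole force is proportional to $\kappa$. Labeling the nucleons 1, 2 and the hyperon 3, we have between allowed states
\begin{equation}
\bar V_3=\kappa\big(\bar O^{123}-2\bar O^{23}+\bar O^{3}\big).
\label{YNN}
\end{equation}
The three terms are derived in the appendix, and Table~\ref{tab4} gives the result. No expansion in the flavor breaking is involved.

\begin{table*}[tb]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c|c|c|c|c}
\hline\hline
$(I,S)$ & $F$ & baryons & $\bar O^{123}$ & $2\bar O^{23}$ & $\bar O^{3}$ & $\bar V_3/\kappa$ & $\bar V_3$ (MeV)\\
\hline
$(0,\frac12)$ & $\overline{35}$ & $\Lambda NN,\Sigma NN$ & $-\frac14$ & $\frac14$ & $\frac12$ & 0 & 0\\
$(0,\frac32)$ & $\overline{10}$ & $\Lambda NN$ & $\frac54$ & $\frac12+\frac{2\sqrt5}3$ & $\frac34$ & $\frac{9-4\sqrt5}6$ & $-0.18$\\
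\hline
$(1,\frac12)$ & $\overline{35}$ & $\Lambda NN,\Sigma NN$ & $\frac14$ & $\frac38$ & $\frac18$ & 0 & 0\\
$(1,\frac12)$ & $27$ & $\Lambda NN,\Sigma NN$ & $\frac14$ & $\frac{37}{144}+\frac{\sqrt5}9$ & $\frac5{16}$ & $\frac{11-4\sqrt5}{36}$ & $-1.1$\\
$(1,\frac12)$ & $\overline{35}\leftrightarrow27$ & & $\frac12$ & $\frac{1+8\sqrt5}{8\sqrt6}$ & $\frac9{8\sqrt6}$ & $\frac12-\frac{\sqrt5-1}{\sqrt6}$ & $0.09$\\
\hline
$(1,\frac32)$ & $27$ & $\Sigma NN$ & $\frac{19}{28}$ & $\frac{11}{18}-\frac{2\sqrt5}9$ & $-\frac14$ & $\frac{28\sqrt5-23}{126}$ & $-6.1$\\
$(2,\frac12)$ & $35$ & $\Sigma NN$ & $-\frac14$ & $\frac12$ & $-\frac14$ & $-1$ & $19$\\
\hline\hline
\end{tabular}
\caption{The three-body force in all Pauli allowed compact states of three octet baryons with strangeness $-1$. The last column is for the color-spin interaction, Eq.~(\ref{kappa}).}
\label{tab4}
\end{table*}

On antisymmetric states the color-spin interaction is $-g\,h_{ij}=g\,(4P^f+2P^c+\frac43P^s-\frac23)$. With strength $g$ for light pairs and $g_s$ for light-strange pairs, $\kappa=\frac83(g_s-g)$ and $M_\Sigma-M_\Lambda=\frac{32}3(g-g_s)$. The color-color interaction contributes to neither. The observed splitting of 77~MeV then gives
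\begin{equation}
\kappa=-\tfrac14(M_\Sigma-M_\Lambda)\simeq-19~\text{MeV}.
\label{kappa}
\end{equation}
In the three sectors that contain $\Lambda NN$, every eigenvalue of $\bar V_3$ is smaller in magnitude than $0.058|\kappa|\simeq1.1$~MeV. The largest force occurs for $I=2$, the sector of $\Sigma^-nn$. It is repulsive and equals $(M_\Sigma-M_\Lambda)/4$.

\section{Conclusion}
\label{sec6}

We have expressed the intrinsic interaction of any number of baryons through the color channel energies of the multiquark state, with coefficients that are ratios of numbers of tableaux. The zero found in Ref.~\cite{PL} follows from color neutrality and antisymmetry alone. It persists for all two-quark forces, quark masses and spatial wave functions. Three-quark forces do not cancel in general, even in the flavor SU(3) limit. In compact states their effect is fixed by four constants, and the spin-spin term of Ref.~\cite{Noh} gives the three-nucleon interaction of Eq.~(\ref{NNN}).

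A three-body force depends on which baryon states are kept. Equation~(\ref{main}) keeps all color singlet three-quark states. It does not exclude forces that arise when excited baryons are dropped, as in Ref.~\cite{SuzukiHecht}, or when the size of each hadron is varied separately. We have calculated the force induced by keeping only octet baryons, for compact states of strangeness $-1$. It is small in the $\Lambda NN$ channels, as Park and Lee anticipated, so flavor breaking in the two-quark color-spin interaction gives no sizable $\Lambda NN$ repulsion at full overlap. Its dependence on the baryon separations and its values at higher strangeness are not determined here.

\appendix*
\section{Matrix elements of $O=\bm S\cdot\bm S_s$}

\subsection{General relations}

With one strange quark, $O=(S+1)/2$ if the light quarks have spin $S_l=S-\frac12$, and $O=-S/2$ if $S_l=S+\frac12$. Thus $\bar O^3=\frac34$ for $\Lambda$ and $-\frac14$ for $\Sigma$.

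The light quarks form a color antitriplet. Their spin-isospin SU(4) representation is therefore $[3,2]$ in a dibaryon and $[3,3,2]$ in a tribaryon, with the $(I,S_l)$ content
\begin{align}
[3,2]:&\ (\tfrac12,\tfrac12),(\tfrac12,\tfrac32),(\tfrac12,\tfrac52),(\tfrac32,\tfrac12),(\tfrac32,\tfrac32),(\tfrac52,\tfrac12),\nonumber\\
[3,3,2]:&\ (0,1),(1,0),(1,1),(1,2),(2,1).
\end{align}
A sector $(I,S)$ has either one state, with known $O$, or two states, with $\mathrm{tr}\,O=\frac12$. The first case gives $O=0$ for spin zero dibaryons. It also gives $O=-\frac14,\frac54,-\frac14$ for the tribaryon sectors $(0,\frac12),(0,\frac32),(2,\frac12)$. For sectors with two states we use two rules.

(i) Suppose an octet state $|b\rangle$ has definite $S_l$. Since $J$ commutes with $O$, the quark state $J^\dagger|b\rangle$ is an eigenvector of $O$. Its components in the multiplet basis are $\sqrt{p_F}\,\langle F|b\rangle$. We take $p_F$ from Tables~I and III of Ref.~\cite{PL}.

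(ii) Let $\psi$ be a nonstrange state with $I_z=I$, and let $E_{sq}$ be the flavor generator that turns $q=u,d$ into $s$. Then $\|E_{sq}\psi\|^2=N_q$ and $\langle E_{sq}\psi|O|E_{sq}\psi\rangle=\langle\bm S\cdot\bm S_q\rangle$, where $N_q$ and $\bm S_q$ are the number and spin of the $q$ quarks in $\psi$. The state $E_{sd}\psi$ has isospin $I+\frac12$. By the Wigner-Eckart theorem, both quantities for the isospin $I+\frac12$ part of $E_{su}\psi$ are $1/(2I+1)$ times those for $E_{sd}\psi$. The member of the multiplet with isospin $I-\frac12$ therefore has
\begin{equation}
\langle O\rangle=\frac{(2I+1)\langle\bm S\cdot\bm S_u\rangle-\langle\bm S\cdot\bm S_d\rangle}{(2I+1)N_u-N_d}.
\label{lower}
\end{equation}

\subsection{Dibaryons}

For $I=\frac12$ we use the basis $(N\Lambda,N\Sigma)$. With a suitable phase for $N\Sigma$, the SU(3) states are \cite{deSwart}
\begin{align}
S=1:&\quad \overline{10}=\frac{(1,1)}{\sqrt2},\qquad 8=\frac{(1,-1)}{\sqrt2},\nonumber\\
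S=0:&\quad 27=\frac{(3,-1)}{\sqrt{10}},\qquad 8=\frac{(1,3)}{\sqrt{10}}.
\label{iso}
\end{align}
The spin zero octet is Pauli forbidden.

The spin one state $N\Lambda$ has $S_l=\frac12$, and $p=\frac59,\frac49$ for $\overline{10},8$. By rule (i), $(\sqrt5,2)/3$ is an eigenvector of $O$ with eigenvalue 1. The other eigenvalue is $-\frac12$. So $O$ has diagonal elements $\frac13,\frac16$ and off-diagonal element $\sqrt5/3$.

The sector $(\frac32,1)$ contains $10$ and $35$, and only $10$ has a two-octet component. The nonstrange state $u^5d$ of the $35$ has $I=2$ and $\bm S\cdot\bm S_u=\bm S\cdot\bm S_d=1$. Equation~(\ref{lower}) gives $\frac16$ for the $35$, and the trace gives $\frac13$ for the $10$.

For pair spin one, in the basis $(N\Lambda,N\Sigma_{1/2},N\Sigma_{3/2})$, we thus have
\begin{equation}
\bar O^{23}=\begin{pmatrix}\frac14+\frac{\sqrt5}3&\frac1{12}&0\\[2pt]\frac1{12}&\frac14-\frac{\sqrt5}3&0\\[2pt]0&0&\frac13\end{pmatrix}.
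\label{O23}
\end{equation}

\subsection{Tribaryons}

The sector $(1,\frac32)$ contains $27$ and $64$, and only $27$ has a three-octet component. The state $u^6d^3$ of the $64$ has $I=\frac32$, $\bm S_u=0$ and $\bm S\cdot\bm S_d=\frac{15}4$. Equation~(\ref{lower}) gives $-\frac5{28}$, so the $27$ has $\frac{19}{28}$.

In the sector $(1,\frac12)$ we write a state as
\begin{equation}
b_1\,\Lambda(NN)_{10}+b_2\,\Sigma(NN)_{10}+b_3\,\Sigma(NN)_{01},
\end{equation}
where the subscripts are the isospin and spin of the two nucleons. Phases can be chosen so that recoupling to the pair $(23)$ reads
\begin{align}
|S_{12}{=}0\rangle&=\tfrac12\big(\sqrt3|1\rangle+|0\rangle\big),\nonumber\\
|S_{12}{=}1\rangle&=\tfrac12\big(|1\rangle-\sqrt3|0\rangle\big),\nonumber\\
|I_{12}{=}0\rangle&=\tfrac1{\sqrt3}\big(|\tfrac12\rangle+\sqrt2|\tfrac32\rangle\big),\nonumber\\
|I_{12}{=}1\rangle&=\tfrac1{\sqrt3}\big(\sqrt2|\tfrac12\rangle-|\tfrac32\rangle\big),
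\end{align}
the last two lines being for the $\Sigma$. The components with $S_{23}=1$, in the basis of Eq.~(\ref{O23}), are
\begin{equation}
\bm a=\Big(\frac{\sqrt3\,b_1}2,\ \frac{b_2}{\sqrt2}+\frac{b_3}{2\sqrt3},\ -\frac{b_2}2+\frac{b_3}{\sqrt6}\Big).
\end{equation}
Those with $S_{23}=0$ and $I_{23}=\frac12$ are $(b_1/2,\ b_2/\sqrt6-b_3/2)$. Absence of the forbidden octet in Eq.~(\ref{iso}) requires $b_1+\sqrt6\,b_2-3b_3=0$.

The $\overline{35}$ has a flavor diagram with two rows. Its spin one pairs are therefore purely $\overline{10}$, and $\bm a\propto(1,1,0)$. The $27$ is orthogonal to it. These conditions give
\begin{equation}
\bm b_{\overline{35}}=\frac{(\sqrt3,\sqrt2,\sqrt3)}{\sqrt8},\qquad \bm b_{27}=\frac{(3,-\sqrt6,-1)}4 .
\end{equation}
The state $\Lambda(NN)_{10}$ has $S_l=0$. With $p=\frac5{27},\frac{10}{81}$ for $\overline{35},27$, both components in rule (i) equal $\sqrt{5/72}$. The eigenvalues of $O$ are $\frac34$ and $-\frac14$. Hence $\bar O^{123}$ has diagonal elements $\frac14,\frac14$ and off-diagonal element $\frac12$.

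In the sector $(0,\frac12)$, the condition $\bm a\propto(1,1,0)$ gives the state $\frac{\sqrt3}2\Lambda(NN)_{01}+\frac12\Sigma(NN)_{10}$. The sectors $(0,\frac32)$, $(1,\frac32)$ and $(2,\frac12)$ have one octet state each, namely $\Lambda(NN)_{01}$, $\Sigma(NN)_{01}$ and $\Sigma(NN)_{10}$. The vectors $\bm a$ and the $\Lambda$ amplitudes $b_\Lambda$ of all six states are
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
(I,S),\,F & \bm a & b_\Lambda\\ \hline
(0,\frac12),\,\overline{35} & \sqrt3\,(1,1,0)/4 & \sqrt3/2\\
(0,\frac32),\,\overline{10} & (1,0,0) & 1\\
(1,\frac12),\,\overline{35} & 3\,(1,1,0)/(4\sqrt2) & \sqrt{3/8}\\
(1,\frac12),\,27 & (9,-7,2\sqrt2)/(8\sqrt3) & 3/4\\
(1,\frac32),\,27 & (0,1,\sqrt2)/\sqrt3 & 0\\
(2,\frac12),\,35 & (0,0,\sqrt3/2) & 0
\end{array}
\end{equation}
Between two states of one sector, the element of $\bar O^{23}$ is the matrix~(\ref{O23}) taken between their vectors $\bm a$. The element of $\bar O^3$ is $b_\Lambda b'_\Lambda-\frac14\delta_{FF'}$. Inserting these into Eq.~(\ref{YNN}) gives Table~\ref{tab4}.

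\end{document}
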